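\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Conf}{\operatorname{Conf}(\mathbb R^d)}
\newcommand{\EPP}{\mathbf{EPP}_{\rho,2}}
\newcommand{\Hyp}{\mathbf{Hyp}_\rho}
\newcommand{\IHyp}{\mathbf{IHyp}_\rho}
\newcommand{\Per}{\mathbf{Per}_\rho}
\newcommand{\MRig}{\mathbf{MRig}_\rho}
\newcommand{\LMRig}{\mathbf{LMRig}_\rho}
\newcommand{\Rev}{\mathbf{Rev}_\rho}
\newcommand{\MFVH}{\mathbf{MFVH}_\rho}
\newcommand{\Var}{\operatorname{Var}}
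\newcommand{\Vol}{\operatorname{Vol}_d}

\begin{document}

\title[Generic intermittent hyperuniformity]{A Short Proof of Generic Intermittent Hyperuniformity and Maximal Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund proved that a generic ergodic point process of fixed intensity is
intermittently hyperuniform and maximally rigid, and that the hyperuniform
processes form a dense meagre set. We derive these results from one
elementary construction: cut a large cube out of a typical configuration,
repeat it periodically with empty corridors between the copies, and rescale.
The corridors force nearly quadratic number variance at one scale, and
periodicity forces variance of surface order at much larger scales.
Cross-sections, moment matching, marker codings and the local-to-global
principle are not needed. The same construction gives the theorem on revival
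sequences and van Hove fluctuations.
\end{abstract}

\maketitle

\section{Introduction and main results}

A point process is hyperuniform when its number variance in large balls is
negligible compared with their volume \cite{TS03}. It is rigid when the points
outside a bounded set determine information about those inside, such as their
number or even their positions \cite{GP17}. Ghosh and Lebowitz \cite{GL17}
showed that, on the line and in the plane, hyperuniformity and sufficient decay
of correlations make the number rigid. Klatt and Last \cite{KL22} showed that
rigidity is also compatible with variance growing faster than the volume.

Bj\"orklund \cite{Bjo26} recently determined which behaviour is typical in the
sense of Baire category. In this note we give a short proof of the three main
theorems of that paper, in every dimension $d\geq1$ and at every intensity
$\rho>0$. We keep its terminology, but use none of its results.

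Let $\Conf$ denote the locally finite simple counting measures on $\R^d$, with
the vague topology. For a bounded Borel set $A$, a bounded Borel function $f$
of compact support, and $t\in\R^d$, put
\[
N_A(\omega):=\omega(A),\qquad S_f(\omega):=\int f\,d\omega,\qquad
(\theta_t\omega)(A):=\omega(A+t).
\]
Write $Q_L:=[-L/2,L/2)^d$ and $B_R:=\{x:|x|\leq R\}$. The space $\EPP$ consists
of the translation-invariant ergodic probability measures $\eta$ on $\Conf$
under which each $N_A$ is square-integrable with mean $\rho\Vol(A)$. It carries
the metrizable \emph{local $L^2$ topology}, in which $\eta_n\to\eta$ means
\[
\eta_n\to\eta\text{ weakly}\qquad\text{and}\qquad
\int N_{Q_m}^2\,d\eta_n\longrightarrow\int N_{Q_m}^2\,d\eta
\quad(m=1,2,\ldots).
\]
All classes of processes below are taken inside $\EPP$. A class is
\emph{residual} if it contains a countable intersection of dense open sets, and
\emph{meagre} if its complement is residual.

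\subsection{Hyperuniformity}

Put $V_\eta(R):=\Var_\eta(N_{B_R})$. The class $\Hyp$ of \emph{hyperuniform}
processes is defined by $V_\eta(R)=o(\Vol(B_R))$ as $R\to\infty$. The class
$\IHyp$ of \emph{intermittently hyperuniform} processes is defined by
\begin{equation}\label{eq:ihyp}
\liminf_{R\to\infty}\frac{V_\eta(R)}{\Vol(B_R)^\beta}=0
\quad\text{and}\quad
\limsup_{R\to\infty}\frac{V_\eta(R)}{\Vol(B_R)^\alpha}=\infty
\end{equation}
for all $\beta>(d-1)/d$ and all $\alpha<2$.

\begin{maintheorem}[Hyperuniformity; Bj\"orklund]\label{thm:hyp}
In $\EPP$, the class $\IHyp$ is residual, and the class $\Hyp$ is dense and
meagre.
\end{maintheorem}

\subsection{Maximal rigidity}

A process is \emph{maximally rigid} if, for each bounded Borel $A$, the
restriction $\omega|_A$ is almost surely a measurable function of
$\omega|_{A^c}$. Put $Z_f:=S_f-\rho\int f$. A process $\eta$ is
\emph{linearly maximally rigid} if, for each bounded Borel $A$ and each bounded
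Borel $f$ that is zero off $A$, the variable $Z_f$ is an $L^2(\eta)$-limit of
variables $Z_g$ with $g$ bounded, Borel, compactly supported and zero on $A$.
Denote the two classes by $\MRig$ and $\LMRig$. Letting $f$ range over
indicators of Borel subsets of $A$ shows that $\LMRig\subset\MRig$.

\begin{maintheorem}[Rigidity; Bj\"orklund]\label{thm:rig}
The class $\LMRig$, and hence $\MRig$, is residual in $\EPP$.
\end{maintheorem}

Together, the two theorems show that $\IHyp\cap\LMRig$ and
$\MRig\setminus\Hyp$ are residual.

\subsection{Fluctuations along van Hove sequences}

Call a bounded Borel set \emph{regular} if its boundary is Lebesgue null.
A \emph{revival sequence} for $\eta$ is a sequence with $|t_j|\to\infty$ and
$\|N_{A+t_j}-N_A\|_{L^2(\eta)}\to0$ for all regular $A$. The processes that
have one form the class $\Rev$.

Let $\partial_rF$ be the open $r$-neighbourhood of $\partial F$. Bounded Borel
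sets $F_n$ of positive volume form a \emph{van Hove sequence} if
$\Vol(\partial_rF_n)/\Vol(F_n)\to0$ for each $r>0$. We write $\eta\in\MFVH$ if,
for all positive sequences $\alpha_n\to0$ and $M_n\to\infty$, some van Hove
sequence satisfies
\begin{equation}\label{eq:mfvh}
\Var_\eta(N_{F_n})\geq M_n\Vol(F_n)^{2-\alpha_n}\qquad(n\geq1).
\end{equation}

\begin{maintheorem}[Revival; Bj\"orklund]\label{thm:rev}
The class $\Rev$ is residual in $\EPP$. It is contained in $\MFVH$, which is
therefore residual as well.
\end{maintheorem}

\subsection{Periodic approximation with empty corridors}

Suppose that $\omega\in\Conf$ is invariant under $L\Z^d$ for some $L>0$, and
let $U$ be uniform on $Q_L$. We call the law of $\theta_U\omega$
\emph{periodic}. It is invariant and ergodic, being a factor of the translation
action on the torus $\R^d/L\Z^d$. Its local counts are bounded and its
intensity is $\omega(Q_L)/L^d$. Let $\Per\subset\EPP$ be the set of periodic
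laws of intensity $\rho$. All three theorems come from the following statement.

\begin{proposition}[Periodic approximation with large holes]\label{prop:main}
Let $\eta\in\EPP$, and let $\delta_n>0$ tend to zero. There are $\eta_n\in\Per$
such that $\eta_n\to\eta$ and, for all large $n$,
\[
\eta_n\{N_{B_n}=0\}\geq\delta_n.
\]
\end{proposition}

If $\delta_n$ decays slowly, the holes make $V_{\eta_n}(n)$ almost as large as
$n^{2d}$. For fixed $n$, periodicity gives $V_{\eta_n}(R)=O(R^{d-1})$ as
$R\to\infty$. Thus the same approximants serve for both halves of
\eqref{eq:ihyp}.

Periodizing a piece of a typical orbit is a classical device in category
arguments for invariant measures; see Parthasarathy \cite{Par61} and Sigmund
\cite{Sig74}. For point processes it gives the stationary empirical field
studied by Georgii and Zessin \cite{GZ93}. Separating boxes by corridors is
familiar from statistical mechanics \cite{Rue69}, and the variance bound for
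periodic sets goes back to Kendall and Rankin \cite{Ken48,KR53}.

Several ideas come from \cite{Bjo26} itself. Section~5.1 there proves that
periodic processes are dense, even among non-ergodic laws, by sampling
independent blocks and inserting points. This is used for the density of $\Hyp$
and for revival, but not for the residuality of $\IHyp$. Section~3.3 there
obtains large variance from empty regions. Our Section~\ref{sec:revival} is a
shortened form of arguments in Section~6 and Appendix~A there, where the
inclusion $\Rev\subset\LMRig$ is observed. What we add is a direct construction
of periodic approximants that already contain the holes, and the observation
that these suffice for all of Theorem~\ref{thm:hyp}.

The original proof of Theorems~\ref{thm:hyp} and~\ref{thm:rig} passes through a
residuality statement for the generating realizations of a fixed free action
\cite[Proposition~1.3]{Bjo26}; see also \cite{Bjo26a}. That statement is of
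independent interest. Our argument bypasses it and does not reprove it.

\subsection{Organization}

Section~\ref{sec:spaces} lists the textbook facts that we use and records a
convergence criterion. Section~\ref{sec:hyp} proves
Proposition~\ref{prop:main} and Theorem~\ref{thm:hyp}, and
Section~\ref{sec:revival} proves Theorems~\ref{thm:rig} and~\ref{thm:rev}.
Appendix~\ref{app:baire}, on which these proofs do not depend, checks that
$\EPP$ is Polish, so that residual classes are dense.

\section{Point-process spaces}\label{sec:spaces}

We write $\Rightarrow$ for convergence in distribution. The following facts
are standard.

\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=3pt]
\item\label{F:countable}
On a separable metrizable space, such as $\Conf$, weak convergence of
probability measures can be tested on a fixed countable family of bounded
continuous functions \cite[Chap.~II, \S6]{Par67}.
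\item\label{F:vague}
Random configurations satisfy $\xi_n\Rightarrow\xi$ if and only if
$S_f(\xi_n)\Rightarrow S_f(\xi)$ for all nonnegative $f\in C_c(\R^d)$
\cite[Theorem~16.16]{Kal02}. For bounded Borel $A$, the function $N_A$ is
continuous at each $\omega$ with $\omega(\partial A)=0$
\cite[Appendix~A2]{Kal02}.
\item\label{F:ui}
If $X_n\Rightarrow X$ are nonnegative integrable random variables, then
$\E X_n\to\E X$ if and only if $(X_n)$ is uniformly integrable
\cite[Lemma~4.11]{Kal02}.
\item\label{F:ergodic}
If $\eta$ is invariant and ergodic and $F\in L^1(\eta)$, then for
$\eta$-almost every $\omega$,
\[
L^{-d}\int_{Q_L}F(\theta_t\omega)\,dt\longrightarrow\int F\,d\eta
\qquad(L\to\infty).
\]
This is Wiener's ergodic theorem \cite[Theorem~10.14]{Kal02}.
\item\label{F:ball}
With $\widehat f(y):=\int f(x)e^{-2\pi i\langle x,y\rangle}\,dx$, one has
$|\widehat{\mathbf1}_{B_1}(y)|\leq C_d|y|^{-(d+1)/2}$ for $y\neq0$
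\cite[Chap.~IV]{SW71}.
\end{enumerate}

\begin{lemma}[Convergence of second moments]\label{lem:moments}
Let $\xi$ have law $\eta\in\EPP$. Let $\xi_n\Rightarrow\xi$ be random
configurations with square-integrable local counts, not necessarily
stationary. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\E[\xi_n(Q_m)^2]\to\E[\xi(Q_m)^2]$ for each $m$;
\item the sequence $(\xi_n(Q_m)^2)_n$ is uniformly integrable for each $m$;
\item $\E[\xi_n(A)\xi_n(B)]\to\E[\xi(A)\xi(B)]$ for all regular $A,B$.
\end{enumerate}
In particular, $\eta\mapsto\int N_AN_B\,d\eta$ is continuous on $\EPP$ for
regular $A,B$.
\end{lemma}

\begin{proof}
For regular $A$ we have $\E\,\xi(\partial A)=\rho\Vol(\partial A)=0$. Hence
\ref{F:vague} and the continuous mapping theorem give
$\xi_n(A)\xi_n(B)\Rightarrow\xi(A)\xi(B)$ for regular $A,B$. By \ref{F:ui},
(i) implies (ii). Since $N_AN_B\leq N_{Q_m}^2$ for large $m$, \ref{F:ui} also
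shows that (ii) implies (iii). Finally, (i) is a special case of (iii).
\end{proof}

The topology is also described in \cite{Bjo26} by continuous statistics
$S_{\varphi_m}$ lying between $N_{Q_m}$ and $N_{Q_{m+1}}$. By \ref{F:ui},
convergence of their second moments is again equivalent to (ii), so the two
descriptions agree.

\section{Intermittent hyperuniformity}\label{sec:hyp}

We first reduce the residuality of $\IHyp$ to the density of two families of
open sets. We then bound the variance of a periodic process and construct the
approximants.

\subsection{Baire reduction}\label{subsec:baire}

For integers $j\geq2$, with $n$ ranging over integers, set
\[
\mathcal L_j:=\bigcup_{n\geq j}\bigl\{\eta:V_\eta(n)<n^{d-1}\log n\bigr\},
\qquad
\mathcal H_j:=\bigcup_{n\geq j}\bigl\{\eta:V_\eta(n)>n^{2d}/\log n\bigr\}.
\]
These sets are open in $\EPP$ by Lemma~\ref{lem:moments}. A process in all of
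them satisfies each of the two inequalities for infinitely many $n$. For
$\beta>(d-1)/d$ and $\alpha<2$ we have $n^{d-1-d\beta}\log n\to0$ and
$n^{2d-d\alpha}/\log n\to\infty$. Therefore
\begin{equation}\label{eq:baire}
\bigcap_{j\geq2}(\mathcal L_j\cap\mathcal H_j)\subset\IHyp.
\end{equation}

\subsection{Variance of periodic processes}

\begin{lemma}[Periodic variance]\label{lem:periodic}
If $\eta\in\Per$, then $V_\eta(R)=O(R^{d-1})$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\eta$ come from an $L\Z^d$-invariant configuration $\omega$, and let $P$
be the set of its $\rho L^d$ points in $Q_L$. The function
\[
t\longmapsto N_{B_R}(\theta_t\omega)
=\sum_{p\in P}\sum_{v\in L\Z^d}\mathbf1_{B_R}(t-p-v)
\]
on $\R^d/L\Z^d$ has Fourier coefficients
$L^{-d}\,\widehat{\mathbf1}_{B_R}(k/L)\sum_{p\in P}e^{-2\pi i\langle k,p\rangle/L}$,
$k\in\Z^d$. Parseval's identity and \ref{F:ball} give
\[
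V_\eta(R)\leq\rho^2\sum_{k\neq0}R^{2d}\,
\bigl|\widehat{\mathbf1}_{B_1}(Rk/L)\bigr|^2
\leq C_d^2\rho^2L^{d+1}R^{d-1}\sum_{k\neq0}|k|^{-d-1},
\]
and the last series converges.
\end{proof}

\subsection{Construction of the approximants}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Only large $n$ matter, so we assume $\delta_n<1/2$. Put
\[
L_n:=4n/\delta_n,\qquad K_n:=Q_{L_n-8n},
\]
and let $U_n$ be uniform on $Q_{L_n}$. Let $\xi$ have law $\eta$.

\smallskip\noindent\emph{A typical configuration.}
Fix one $\omega$ for which the limit in \ref{F:ergodic} holds for the countable
family in \ref{F:countable}, for $N_{Q_1}$, and for every $N_{Q_m}^2$. Put
$\xi_n:=\theta_{U_n}\omega$. Since $L_n\to\infty$,
\[
\xi_n\Rightarrow\xi,\qquad \E\,\xi_n(Q_1)\to\rho,\qquad
\E[\xi_n(Q_m)^2]\to\E[\xi(Q_m)^2]\quad(m\geq1).
\]
By Lemma~\ref{lem:moments}, each sequence $(\xi_n(Q_m)^2)_n$ is uniformly
integrable.

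\smallskip\noindent\emph{Periodization.}
Let $\omega_n$ be the $L_n\Z^d$-periodic extension of $\omega|_{K_n}$. It is
simple, because the copies of $K_n$ are separated by corridors of width $8n$.
Put $\zeta_n:=\theta_{U_n}\omega_n$. The cubes $K_n+L_nk$ with
$k\in\Z^d\setminus\{0\}$ do not meet $Q_{L_n+8n}$, which contains $U_n+Q_{8n}$.
Hence
\begin{equation}\label{eq:onecopy}
\zeta_n(A)=\omega\bigl((A+U_n)\cap K_n\bigr)
\qquad(A\subset Q_{8n}\text{ Borel}).
\end{equation}
Fix $m$ and let $n$ be large. By \eqref{eq:onecopy},
\begin{equation}\label{eq:domination}
\zeta_n\leq\xi_n\quad\text{as measures on }Q_m.
\end{equation}
Equality holds when $U_n+Q_m\subset K_n$, an event of probability
$(1-2\delta_n-m/L_n)^d\to1$. As $\xi_n(Q_m)$ is bounded in $L^2$, the
Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:loss}
\E\bigl[\xi_n(Q_m)-\zeta_n(Q_m)\bigr]\longrightarrow0.
\end{equation}

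\smallskip\noindent\emph{Rescaling.}
By \eqref{eq:loss}, the intensity $\rho_n=\E\,\zeta_n(Q_1)$ of $\zeta_n$ tends
to $\rho$. Thus $\lambda_n:=(\rho_n/\rho)^{1/d}\to1$, and we may assume
$\lambda_n\geq1/2$. Let $\zeta_n'$ be the image of $\zeta_n$ under
$x\mapsto\lambda_nx$, and let $\eta_n$ be its law. This law is periodic, with
lattice $\lambda_nL_n\Z^d$ and intensity $\rho_n/\lambda_n^d=\rho$. So
$\eta_n\in\Per$.

\smallskip\noindent\emph{Convergence.}
Let $f\in C_c(\R^d)$ have support in $Q_m$. The functions
$f_n(x):=f(\lambda_nx)$ are supported in $Q_{2m}$ and converge uniformly to
$f$. Since $S_f(\zeta_n')=S_{f_n}(\zeta_n)$, we get from \eqref{eq:domination}
and \eqref{eq:loss} that
\[
\E\bigl|S_f(\zeta_n')-S_f(\xi_n)\bigr|
\leq\|f_n-f\|_\infty\,\E\,\xi_n(Q_{2m})
+\|f\|_\infty\,\E\bigl[\xi_n(Q_m)-\zeta_n(Q_m)\bigr]\longrightarrow0.
\]
Hence $\zeta_n'\Rightarrow\xi$ by \ref{F:vague}. Moreover
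$\zeta_n'(Q_m)\leq\zeta_n(Q_{2m})\leq\xi_n(Q_{2m})$ for large $n$, so
$(\zeta_n'(Q_m)^2)_n$ is uniformly integrable. By Lemma~\ref{lem:moments},
$\eta_n\to\eta$ in $\EPP$.

\smallskip\noindent\emph{Holes.}
With probability $4n/L_n=\delta_n$, the first coordinate of $U_n$ exceeds
$L_n/2-2n$ in absolute value. On this event $U_n+B_{2n}$ misses
$K_n=[-L_n/2+4n,\,L_n/2-4n)^d$, so $\zeta_n(B_{2n})=0$ by \eqref{eq:onecopy}.
Since $\lambda_n\geq1/2$, it follows that $\zeta_n'(B_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By Proposition~\ref{prop:main}, $\Per$ is dense. By Lemma~\ref{lem:periodic},
it is contained in $\Hyp$ and in every $\mathcal L_j$. So these sets are dense.

Given $\eta\in\EPP$, take $\eta_n\to\eta$ from Proposition~\ref{prop:main} with
$\delta_n=(\log n)^{-1/2}$ for $n\geq2$. When $B_n$ is empty, its count differs
from the mean by $\rho\Vol(B_n)$. Thus, for large $n$,
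\[
V_{\eta_n}(n)\geq\delta_n\,\rho^2\Vol(B_n)^2>n^{2d}/\log n.
\]
Each $\mathcal H_j$ therefore contains $\eta_n$ for all large $n$, and so is
dense. By \eqref{eq:baire}, $\IHyp$ is residual. It is disjoint from $\Hyp$, by
the case $\alpha=1$ of \eqref{eq:ihyp}, so $\Hyp$ is meagre.
\end{proof}

\begin{remark}
The logarithm can be replaced by any positive sequence $g_n\to\infty$, with
$\delta_n=g_n^{-1/2}$. For each such sequence, a generic $\eta$ satisfies
$V_\eta(n)<g_nn^{d-1}$ infinitely often and $V_\eta(n)>n^{2d}/g_n$ infinitely
often.
\end{remark}

\section{Revival, rigidity and van Hove fluctuations}\label{sec:revival}

From the previous section we need only the density of $\Per$. Let
$A_1,A_2,\ldots$ list the boxes $\prod_{k=1}^d[a_k,b_k)$ with rational
endpoints. Norms are taken in $L^2(\eta)$. Note that
$S_f\circ\theta_t=S_{f(\cdot-t)}$ and $N_A\circ\theta_t=N_{A+t}$.

\subsection{Revival and linear maximal rigidity}

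\begin{lemma}[From boxes to linear statistics]\label{lem:boxes}
Let $\eta\in\EPP$ and $t_j\in\R^d$. Suppose that
\begin{equation}\label{eq:return}
\|S_f\circ\theta_{t_j}-S_f\|\longrightarrow0\qquad(j\to\infty)
\end{equation}
for every $f=\mathbf1_{A_i}$. Then \eqref{eq:return} holds for every bounded
Borel $f$ of compact support.
\end{lemma}

\begin{proof}
Fix $m$. The bounded Borel functions on $Q_m$, extended by zero, that satisfy
\eqref{eq:return} form a vector space. It contains the indicators of all
rational boxes in $Q_m$, including $Q_m$ itself. If $f_k\to f$ boundedly and
pointwise on $Q_m$, then $\|S_{f_k}-S_f\|\to0$ by dominated convergence, since
$N_{Q_m}\in L^2(\eta)$. Invariance of $\eta$ gives
\[
\|S_f\circ\theta_{t_j}-S_f\|
\leq2\|S_f-S_{f_k}\|+\|S_{f_k}\circ\theta_{t_j}-S_{f_k}\|.
\]
So the space is closed under bounded pointwise limits, and the monotone class
theorem applies.
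\end{proof}

\begin{proposition}[Generic revival]\label{prop:revival}
The class $\Rev$ is residual in $\EPP$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments}, the sets
\[
\mathcal G_j:=\bigcup_{|t|>j}
\Bigl\{\eta:\max_{i\leq j}\|N_{A_i+t}-N_{A_i}\|<1/j\Bigr\}
\qquad(j\geq1)
\]
are open. Taking $t$ to be a long period shows that they contain $\Per$, so
they are dense. If $\eta$ lies in every $\mathcal G_j$, choose a vector $t_j$
witnessing each membership. By Lemma~\ref{lem:boxes}, $(t_j)$ is a revival
sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
Let $(t_j)$ be a revival sequence for $\eta$, and let $f$ be bounded, Borel and
zero off a bounded Borel set $A$. For large $j$, the function
$g_j:=f(\cdot-t_j)$ is zero on $A$. It has the same integral as $f$, so
Lemma~\ref{lem:boxes} gives $\|Z_{g_j}-Z_f\|\to0$. Thus $\Rev\subset\LMRig$,
and Proposition~\ref{prop:revival} finishes the proof.
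\end{proof}

\subsection{Near-quadratic van Hove fluctuations}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
It remains to prove $\Rev\subset\MFVH$. Let $\eta\in\Rev$, let $(\alpha_n)$ and
$(M_n)$ be given, and fix $n$. Choose $s_n\geq n$ with $\rho s_n^d\notin\Z$,
and put $C:=Q_{s_n}$. The count $N_C$ is an integer and its mean is not, so its
standard deviation $\sigma$ is positive. Choose an integer $k\geq1$ with
\[
k^{\alpha_n}\sigma^2/4\geq M_n\Vol(C)^{2-\alpha_n}.
\]
From a revival sequence select $u_1,\ldots,u_k$ so that the cubes $C+u_i$ are
disjoint and $\|N_{C+u_i}-N_C\|\leq\sigma/2$. Let $F_n$ be the union of these
cubes. Then $\|N_{F_n}-kN_C\|\leq k\sigma/2$, whence
\[
\Var_\eta(N_{F_n})\geq k^2\sigma^2/4
\geq M_n\bigl(k\Vol(C)\bigr)^{2-\alpha_n}.
\]
This is \eqref{eq:mfvh}. Since $\partial F_n\subset\bigcup_i(\partial C+u_i)$,
for each $r>0$ we have
\[
\frac{\Vol(\partial_rF_n)}{\Vol(F_n)}
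\leq\frac{\Vol(\partial_rQ_{s_n})}{\Vol(Q_{s_n})}\longrightarrow0.\qedhere
\]
\end{proof}

\appendix
\section{The Baire property}\label{app:baire}

For completeness we check that $\EPP$ is Polish, as shown in
\cite[Section~2.3]{Bjo26}. The space $\Conf$ is Polish, and hence so is the
weakly closed set $Y$ of invariant laws on it. Fix a countable
$\mathbb Q$-algebra of bounded continuous functions that contains $1$ and
generates the Borel sets. It is dense in every $L^2(\eta)$. By the mean ergodic
theorem, $\eta\in Y$ is ergodic exactly when
\[
\inf_{L\geq1}\Var_\eta\Bigl(L^{-d}\int_{Q_L}h\circ\theta_t\,dt\Bigr)=0
\]
for all $h$ in this algebra. Each variance is weakly continuous in $\eta$, so
ergodicity is a $G_\delta$ condition.

The functions $G_0(\eta):=\int N_{\operatorname{int}Q_1}\,d\eta$ and
$G_m(\eta):=\int N_{\operatorname{int}Q_m}^2\,d\eta$, $m\geq1$, are lower
semicontinuous on $Y$. For any such function $G$, the set
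$\{(\eta,s)\in Y\times\R:G(\eta)=s\}$ is a $G_\delta$: it is the intersection of
the closed set $\{G(\eta)\leq s\}$ with the open sets $\{G(\eta)>s-1/k\}$.
Consequently
\[
\bigl\{(\eta,(s_m))\in Y\times\R^{\mathbb N}:
\eta\text{ ergodic},\ G_0(\eta)=\rho,\ G_m(\eta)=s_m\text{ for all }m\geq1\bigr\}
\]
is a $G_\delta$, and hence Polish. An invariant law with $G_0(\eta)=\rho$ has
intensity $\rho$ and almost surely no points on $\partial Q_m$. So the
projection to $\eta$ is a homeomorphism from this set onto $\EPP$.

\section*{Use of AI tools}

This note was written by Claude, an AI model made by Anthropic. The proofs have
not been formally verified.

\end{document}
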